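\documentclass{amsart}

\newtheorem{LM}{Lemma}[section]
\newtheorem{THM}[LM]{Theorem}
\newtheorem{COR}[LM]{Corollary}
\newtheorem{Q}[LM]{Question}
\newtheorem{CL}[LM]{Claim}
\newtheorem{CON}[LM]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Number of exceptional fibers]
{Seifert fibered surgeries which cannot have many exceptional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
It is conjectured that a Seifert fiber space obtained by surgery on a knot in $S^3$ has at most four exceptional fibers. We prove a bound independent of the knot for all L-spaces: a Seifert fibered L-space over $S^2$ obtained by such a surgery has at most nine exceptional fibers. We prove the sharp bound four when the Seifert invariants have the same sign, and also when some fiber is unknotted in the original $S^3$. In particular, over each sphere with five or more cone points the conjecture can fail for only finitely many manifolds.
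\end{abstract}

\section{Introduction}

For a knot $K \subset S^3$ and $r \in \mathbb{Q}$, let $(K;r)$ be the result of $r$-surgery on $K$. We are concerned with the case where $(K;r)$ is a Seifert fiber space over $S^2$, and with the number $m$ of its exceptional fibers.

The Seifert fibered surgeries on torus knots \cite{Mos} and those given by Dean's primitive/Seifert-fibered construction \cite{D} have $m \le 3$. Mattman, Miyazaki and Motegi \cite{MMM} found surgeries outside Dean's construction, and Teragaito \cite{T} found surgeries on knots which lie on no genus two Heegaard surface. These again have $m=3$. A connected sum of two torus knots has a surgery with $m=4$ \cite{KT}. No larger value is known, and the following is expected; see \cite{MM3}, \cite{Mot}.

\begin{CON}
\label{four}
If $(K;r)$ is a Seifert fiber space over $S^2$, then it has at most four exceptional fibers.
\end{CON}

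To our knowledge no bound independent of $K$ has been proved, even when $(K;r)$ is an \textit{L-space}. For Seifert fiber spaces over $S^2$ the L-spaces are those without a taut foliation \cite{LS}.

The last section of \cite{MMM} discusses two possible general properties of Seifert fibered surgeries. One is that $K$ has tunnel number at most two; by \cite{BoZ} this would give $m \le 5$. The other, proposed in \cite{MM3}, is that some trivial knot in $S^3 - K$ becomes a fiber in $(K;r)$. Such a trivial knot is called a \textit{seiferter} \cite{DMM}.

We say that a Seifert fiber space has \textit{invariants of the same sign} if it can be written as $S^2(\beta_1/a_1, \dots, \beta_m/a_m)$, with no further integer term, where all $\beta_i/a_i$ are positive or all are negative. These spaces are the double branched covers of alternating Montesinos diagrams, and they are L-spaces.

\begin{THM}
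\label{main}
Let $K$ be a knot in $S^3$, and suppose that $(K;r)$ is a Seifert fiber space over $S^2$ with $m$ exceptional fibers.
\begin{enumerate}
\item If $(K;r)$ is an L-space, then $m \le 9$.
\item If $(K;r)$ has invariants of the same sign, then $m \le 4$.
\item If the fibration has a seiferter, then $m \le 4$.
\end{enumerate}
\end{THM}

\begin{COR}
\label{finite}
Let $m \ge 5$ and $a_1, \dots, a_m \ge 2$. Only finitely many Seifert fiber spaces over $S^2(a_1, \dots, a_m)$ can be obtained by surgery on a knot in $S^3$, and the slope must satisfy $|r| < (m-1)a_1 \cdots a_m$. If $m \ge 10$, any such space has a taut foliation.
\end{COR}

The bounds in (2) and (3) are sharp. We do not expect nine to be sharp, and Conjecture \ref{four} itself is not settled here.

The closest earlier results for L-spaces are Greene's solution of the lens space realization problem \cite{G1}, the work of Issa and McCoy on non-integral small Seifert fibered surgeries \cite{IM}, and the study of alternating surgeries in \cite{Mc}, \cite{BKM}. The proof of (1) studies the change of the correction term under translation by a homology class, a quantity used by Ni and Wu \cite{NW2} to bound rational genus. It also borrows from Greene \cite{G2} the description of short characteristic vectors by orientations of a graph. The main step is to replace many exceptional fibers by a single one, chosen so that the dual knot acquires integral self-linking number. The proof of (2) rests on Greene's changemaker theorem \cite{G3} and McCoy's theorem on unknotting crossings \cite{Mc}. Part (3) is a short deduction from Howie's solution of the Scott--Wiegold conjecture \cite{H}.

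\section{Bounds}

Let $Y = (K;r)$ have $m \ge 5$ exceptional fibers, of indices $a_1, \dots, a_m$. Then $Y$ is toroidal, so $r$ is an integer \cite{BZ}, \cite{MM1}. After taking a mirror image we may assume $r = n \ge 0$. One of $\pm Y$ has normalized invariants $(\ve; \gamma_1, \dots, \gamma_m)$, where $\ve \in \Z$, each $\gamma_i \in (0,1)$ has denominator $a_i$, and
\[
e = \ve + \sum \gamma_i \ge 0, \qquad n = e\, a_1 \cdots a_m .
\]
The invariants have the same sign exactly when $\ve \ge 0$. So Theorem \ref{main}(2) gives $-m < \ve \le -1$ and $e < m-1$, and Corollary \ref{finite} follows from Theorem \ref{main}(1),(2).

In Cases 1 and 2 below we have $e>0$, and $\pm Y$ bounds a negative definite star-shaped plumbing. Its central vertex $v_0$ has weight $-(m+\ve)$. Its $i$th leg has vertices $v_1, \dots, v_l$ with weights $-w_1, \dots, -w_l \le -2$, where $[w_1, \dots, w_l]^- = 1/(1-\gamma_i)$. Let $\Lambda$ be the intersection lattice with its sign reversed.

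We describe $\Lambda$ by a graph. Add a new vertex $o$. To the $i$th leg assign the edges of the path $v_0, v_1, \dots, v_l, o$, called its \textit{spine}, and $w_j - 2$ further edges from each $v_j$ to $o$. Regard $\Lambda \otimes \R$ as the space of real functions on the vertices which vanish at $o$; the integer valued ones form $\Lambda$. For an oriented edge $\delta$ put $\delta(x) = x(\mathrm{tail}) - x(\mathrm{head})$. Then
\[
x \cdot x = \ve\, x(v_0)^2 + \sum_{\delta} \delta(x)^2 .
\]
We write $\one_A$ for the indicator function of a set of vertices. For $\phi$ in the dual lattice $\Lambda^* \subset \Lambda \otimes \R$, we call the integer $\phi \cdot \one_v$ the \textit{source} of $\phi$ at $v$. A leg is \textit{quiet} for $\phi$ if the sources at its vertices $v_1, \dots, v_l$ are all zero.

Let $H$ be the function with $H(v_0) = 1$ and $H \cdot \one_v = 0$ for all vertices $v$ of the legs. The recursion for continued fractions shows that $H$ decreases along each spine, that $H(v_l) = 1/a_i$, that $H \cdot x = e\, x(v_0)$, and that
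\begin{equation}
\label{harmonic}
\sum_{\delta \text{ in leg } i} \delta(H)^2 = \gamma_i,
\qquad
\sum_{\delta \text{ in leg } i} |\delta(H)| = 1 + \gamma_i - \frac{1}{a_i}.
\end{equation}
On a quiet leg we have $\phi = \phi(v_0) H$. These definitions make sense for any data $(\ve; \gamma_1, \dots, \gamma_m)$ with $m \ge 0$, and the lattice is positive definite whenever $e>0$. We call it a \textit{star lattice}.

\bigskip

\noindent
\textbf{Case 1. L-spaces.}
Suppose that $Y$ is an L-space. By \cite{N} the plumbing is that of a rational singularity. Let $\xi_0$ be the covector whose value on each vertex is its norm minus two. Artin's criterion \cite{A} and Pinkham's formula for the geometric genus \cite{P} give, respectively,
\begin{gather}
\label{artin}
x \cdot x - \xi_0(x) \ge 0 \quad \text{for all } x \in \Lambda \text{ with } x \ge 0, \\
\label{pinkham}
1 + \ve t + \sum \lfloor t \gamma_i \rfloor \ge 0 \quad \text{for all integers } t \ge 0 .
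\end{gather}
Taking $t=1$ shows that $\ve \ge -1$.

Let $k \in \Lambda^*/\Lambda \cong H_1(Y)$ be the class of the core of the surgery solid torus. Its self-linking number is $\pm 1/n$, so $\phi \cdot \phi \equiv \pm 1/n \pmod 1$ for each representative $\phi$ of $\pm k$. For a real number $t$ with fractional part $\{t\}$, put $\langle t \rangle = \{t\}(1 - \{t\})$. On any star lattice define
\[
B(\phi) = \ve \langle \phi(v_0) \rangle + \sum_{\delta} \langle \delta(\phi) \rangle .
\]
This depends only on the class of $\phi$ modulo $\Lambda$.

Suppose that $m \ge 10$. Let $\phi$ be a representative of $k$ of least norm. Changing the sign of $k$ if necessary, assume that $V = \phi(v_0) \ge 0$. We will establish the following properties.
\begin{enumerate}
\item[(a)] $V < 4/5$, and all but at most three legs are quiet for $\phi$.
\item[(b)] $B(\phi) < 2 + 2V$.
\item[(c)] $B(\phi) > 2 + 2V$.
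\end{enumerate}

\medskip

\noindent
\textit{Proof of Theorem} \ref{main}(1).
Properties (b) and (c) contradict each other. Hence $m \le 9$.
\hspace*{\fill} $\qed$(Theorem \ref{main}(1))

\medskip

For a characteristic vector $\xi \in \Lambda^*$, let $\mu(\xi)$ be the least norm in $\xi + 2\Lambda$. Call $\xi$ \textit{short} if $\xi \cdot \xi = \mu(\xi)$, that is, if $\xi \cdot x \le x \cdot x$ for all $x \in \Lambda$.

\begin{CL}
\label{surgery}
If $\xi$ is short and $\phi'$ represents $k$, then $\xi \cdot \phi' - \phi' \cdot \phi' < 2$.
\end{CL}

\noindent
\textit{Proof.}
By \cite{NW1}, the correction terms of $(K;n)$ are
\[
d(Y,i) = \frac{(2i-n)^2 - n}{4n} - 2\nu_{\min(i,\,n-i)} \qquad (0 \le i \le n),
\]
where $\nu_i - \nu_{i+1} \in \{0,1\}$ and $i \mapsto i+1$ is translation by $\pm k$. If $i + 1 \le n/2$, then
\[
d(Y,i+1) - d(Y,i) = \frac{2i+1-n}{n} + 2(\nu_i - \nu_{i+1})
\]
lies between $-1$ and $2$. By the symmetry $i \leftrightarrow n-i$, translation by $k$ always changes $d$ by less than $2$ in absolute value.

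By \cite{OS1}, the correction term in the class of $\xi$ is $\pm(\operatorname{rank}\Lambda - \mu(\xi))/4$. Therefore
\[
8 > \mu(\xi) - \mu(\xi - 2\phi') \ge \xi \cdot \xi - (\xi - 2\phi') \cdot (\xi - 2\phi') = 4(\xi \cdot \phi' - \phi' \cdot \phi').
\]
\hspace*{\fill} $\qed$(Claim \ref{surgery})

\begin{CL}
\label{short}
Orient the edges in any way such that three of the spines run from $v_0$ to $o$. Then the covector
$\xi(x) = (\ve - 2)\,x(v_0) + \sum_{\delta} \delta(x)$
is characteristic and short.
\end{CL}

\noindent
\textit{Proof.}
Clearly $\xi(x) \equiv x \cdot x \pmod 2$ on $\Lambda$. Given $x \in \Lambda$, put $h = |x(v_0)|$ and
\[
S = \sum_{\delta} |\delta(x)|\,(|\delta(x)| - 1).
\]
Define $\bar{x} \ge 0$ by $\bar{x}(v_0) = h$ and, on each leg, $\bar{x}(v_j) = \min_{0 \le j' \le j} |x(v_{j'})|$. If every edge is directed away from $v_0$ and towards $o$, then $0 \le \delta(\bar{x}) \le |\delta(x)|$ for each edge, and the formula in the claim gives $\xi_0$. So (\ref{artin}), applied to $\bar{x}$, yields
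\begin{equation}
\label{S}
S + \ve h^2 - (\ve - 2)h \ge 0 .
\end{equation}

Now return to the given orientation. We have
\[
x \cdot x - \xi(x) = \sum_{\delta} \delta(x)(\delta(x) - 1) + \ve h^2 - (\ve - 2)\,x(v_0).
\]
The sum equals $S$ plus $2|\delta(x)|$ for each edge with $\delta(x) < 0$. If $x(v_0) = h$, the right side is therefore nonnegative by (\ref{S}).

If $x(v_0) = -h$, the numbers $\delta(x)$ add up to $-h$ along each of the three spines. The right side is then at least $S + 6h + \ve h^2 + (\ve - 2)h$. This exceeds the left side of (\ref{S}) by $(2\ve + 2)h \ge 0$.
\hspace*{\fill} $\qed$(Claim \ref{short})

\begin{CL}
\label{quiet}
Property {\rm (a)} holds.
\end{CL}

\noindent
\textit{Proof.}
Let $L_i$ be the sum of $|\delta(\phi)|$ over the edges of the $i$th leg. Write the sum over its spine as $V + 2X_i$. Then $X_i \ge 0$ and $L_i \ge V + 2X_i$. A quiet leg has $X_i = 0$. A leg which is not quiet has $L_i \ge 1$, since a nonzero source is a signed sum of the $\delta(\phi)$ over the edges at one vertex.

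Since $\phi$ has least norm, $2|\phi \cdot \one_A| \le \one_A \cdot \one_A$ for each set $A$ of vertices other than $o$. Integrate this over the sets $\{\phi > t\}$ for $t>0$ and $\{\phi < t\}$ for $t<0$. The result is
\[
2\,\phi \cdot \phi \le \ve V + \sum L_i .
\]

Number the legs so that $X_1 \le X_2 \le \dots \le X_m$. Orient the first three spines from $v_0$ to $o$, and orient every other edge so that $\delta(\phi) \ge 0$. The covector of Claim \ref{short} then satisfies
\[
\xi(\phi) = (\ve - 2)V + \sum L_i - 2(X_1 + X_2 + X_3).
\]
Claim \ref{surgery}, the preceding inequality and $\ve \ge -1$ now give
\begin{equation}
\label{count}
\sum L_i - 5V - 4(X_1 + X_2 + X_3) < 4 .
\end{equation}

Suppose that $X_3 > 0$, and put $u = \max(1, V + 2X_3)$. Then $L_i \ge u$ for $i \ge 4$, and $L_i - 4X_i \ge V - 2X_3$ for $i \le 3$. So the left side of (\ref{count}) is at least
\[
(m-3)u - 2V - 6X_3 \ge (m-6)u \ge 4,
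\]
a contradiction.

Hence $X_1 = X_2 = X_3 = 0$ and $\sum L_i < 4 + 5V$. As each $L_i \ge V$, we get $V < 4/5$. If four legs were not quiet, we would have $\sum L_i \ge 4 + (m-4)V$, which is impossible.
\hspace*{\fill} $\qed$(Claim \ref{quiet})

\begin{CL}
\label{upper}
Property {\rm (b)} holds.
\end{CL}

\noindent
\textit{Proof.}
Let $\phi' = \{\phi\}$ be the pointwise fractional part. It represents $k$, and it agrees with $\phi$ at $v_0$ and on the quiet legs. Orient the edges so that $0 \le \delta(\phi') < 1$, with the quiet spines running from $v_0$ to $o$. The covector $\xi$ of Claim \ref{short} satisfies $\xi(\phi') - \phi' \cdot \phi' = B(\phi) - 2V$. Now apply Claim \ref{surgery}.
\hspace*{\fill} $\qed$(Claim \ref{upper})

\medskip

The next claim supplies the lower bound. It concerns an arbitrary star lattice, which need not come from an L-space or from a surgery.

\begin{CL}
\label{integral}
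Let $\Lambda_0$ be a positive definite star lattice. Suppose that $\phi_0 \in \Lambda_0^*$ has integral norm and has order $\omega$ modulo $\Lambda_0$. Then $B(\phi_0) \ge 2 - 2/\omega$.
\end{CL}

\noindent
\textit{Proof.}
For characteristic $\xi$ put $g(\xi) = (\mu(\xi) - \mu(\xi - 2\phi_0))/4$.

We first show that $g(\xi) \le B(\phi_0)$. For $\tau \in [0,1)$ let $\phi_\tau' = \phi_0 - \lfloor \phi_0 + \tau \rfloor$, which is congruent to $\phi_0$ modulo $\Lambda_0$. Its mean over $\tau$ is zero. For an edge with $\delta(\phi_0) = t$, the number $\delta(\phi_\tau')$ takes only the values $\{t\}$ and $\{t\} - 1$ and has mean zero, so its mean square is $\langle t \rangle$. The same holds for the value at $v_0$. Thus the mean of $\phi_\tau' \cdot \phi_\tau'$ is $B(\phi_0)$. Let $\eta$ be a short vector in $\xi - 2\phi_0 + 2\Lambda_0$. Each $\eta + 2\phi_\tau'$ lies in $\xi + 2\Lambda_0$. Averaging their norms gives $\mu(\xi) \le \eta \cdot \eta + 4B(\phi_0)$, as required.

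Next, $\mu(\xi) \equiv \xi \cdot \xi \pmod 8$, so $g(\xi) \equiv \xi \cdot \phi_0 - \phi_0 \cdot \phi_0 \pmod 2$. Since $\Lambda_0^* \cdot \phi_0 = \frac{1}{\omega}\Z$, we can choose $\xi$ so that this residue is represented by some $\rho \in [-2/\omega, 0)$. As $\phi_0 \cdot \phi_0$ is an integer, the numbers $g(\xi - 2t\phi_0)$ for $t = 0, \dots, \omega - 1$ are all congruent to $\rho$ modulo $2$. Their sum telescopes to zero. They cannot all be negative, so one of them is at least $\rho + 2 \ge 2 - 2/\omega$.
\hspace*{\fill} $\qed$(Claim \ref{integral})

\begin{CL}
\label{lower}
Property {\rm (c)} holds.
\end{CL}

\noindent
\textit{Proof.}
Let $j \ge 7$ be the number of quiet legs, $\Pi$ the product of their indices, and $R$ the sum of their $\gamma_i$. Let $P$ be the product of the indices of the other legs, of which there are at most three. Thus $n = eP\Pi$.

Write $\phi = \psi + VH$. Then $\psi$ vanishes at $v_0$ and on the quiet legs, and $\psi \cdot H = 0$. Put $A = \psi \cdot \psi$ and $W = \phi \cdot H$. We have
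\[
A \in \tfrac{1}{P}\Z, \qquad V = \frac{W}{e}, \qquad \phi \cdot \phi = A + \frac{W^2}{e}.
\]
Both $A$ and $W$ are determined by the legs which are not quiet and the sources of $\phi$.

Choose an integer $I$ with $\phi \cdot \phi = I \pm 1/n$, and set
\[
C = P(I - A), \qquad C' = C(e - R) - PW^2 .
\]
The number $C$ is an integer. So is $C'$. Indeed, take the Gram matrix of the star lattice obtained by erasing the quiet legs and keeping $\ve$, and border it by the vector of sources and the diagonal entry $I$. By elimination its determinant is $P\bigl((e-R)(I-A) - W^2\bigr) = C'$. The equation $n(I - \phi \cdot \phi) = \pm 1$ now reads
\begin{equation}
\label{unimodular}
\Pi\,(CR + C') = \Pi\,(Ce - PW^2) = \pm 1 .
\end{equation}
It follows that $C$ and $C'$ are coprime. Reducing modulo each quiet index shows that these indices are pairwise coprime, and in particular distinct.

Let $a < a'$ be the two smallest quiet indices. Choose $1 \le t \le aa'$ so that the corresponding two numbers $\{t\gamma_i\}$ are $1 - 1/a$ and $1 - 1/a'$. By (\ref{pinkham}) we have $te \ge 1 - 1/a - 1/a' \ge 1/6$. The remaining quiet indices are distinct and at least $4$, so
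\[
e\Pi \ge \frac{\Pi}{6aa'} \ge \frac{4 \cdot 5 \cdot 6 \cdot 7 \cdot 8}{6} = 1120 .
\]
Hence (\ref{unimodular}) gives $C > -1$, and $C = 0$ would give $\Pi = 1$. So $C \ge 1$. Then (\ref{unimodular}) also shows that $W \ne 0$, and so $V > 0$.

Put $R_0 = -C'/C$. This number has denominator $C$, and $|R - R_0| = 1/(C\Pi)$, so $R_0 > 0$. Form a new star lattice $\Lambda_0$ as follows. Erase the quiet legs, replace $\ve$ by $\ve + \lfloor R_0 \rfloor$, and, if $C>1$, add one leg with invariant $\{R_0\}$. The number $e$ is replaced by
\[
e_0 = e - R + R_0 = PW^2/C > 0 .
\]
Let $\phi_0 \in \Lambda_0^*$ have the same sources as $\phi$ at $v_0$ and on the retained legs, and no sources on the new leg. Then $V_0 = \phi_0(v_0)$ equals $W/e_0$, and
\[
\phi_0 \cdot \phi_0 = A + W^2/e_0 = I .
\]
The function $\phi_0$ takes the value $V_0/C > 0$, at the end of the new leg if $C>1$ and at $v_0$ if $C=1$. So its order is at least $C/V_0$, and Claim \ref{integral} gives
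\begin{equation}
\label{Bzero}
B(\phi_0) \ge 2 - 2V_0/C .
\end{equation}

It remains to compare $B(\phi)$ with $B(\phi_0)$. We have $e_0|V - V_0| = V|R - R_0|$. Since $\Pi > 1000$ and $e\Pi \ge 1120$, the three numbers
\[
|V - V_0|, \qquad e_0|V - V_0|, \qquad V|R - R_0|
\]
are each at most $V/1000$. In particular $0 < V_0 < 1$. Let $B'(z)$ be the sum of $\langle \delta(\psi + zH) \rangle$ over the edges of the retained legs. By (\ref{harmonic}),
\begin{align*}
B(\phi) &= B'(V) + V\Bigl(j - \sum_{\text{quiet}} \frac{1}{a_i}\Bigr) + (R + \ve)V(1 - V), \\
B(\phi_0) &= B'(V_0) + V_0\Bigl(1 - \frac{1}{C}\Bigr) + (R_0 + \ve)V_0(1 - V_0).
\end{align*}
The function $\langle \cdot \rangle$ is $1$-Lipschitz and there are at most three retained legs, so (\ref{harmonic}) gives $|B'(V) - B'(V_0)| \le 6V/1000$. Since $-1 \le R_0 + \ve \le e_0$, the last terms of the two lines differ by at most $2V/1000$. Combining these estimates with (\ref{Bzero}), we obtain
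\[
B(\phi) \ge 2 + V\Bigl(j - 1 - \frac{1}{C} - \sum_{\text{quiet}} \frac{1}{a_i} - \frac{1}{50}\Bigr).
\]
The quiet indices are distinct, so $j - \sum 1/a_i \ge 7 - (\frac12 + \dots + \frac18) > 5.2$. Hence $B(\phi) > 2 + 3V > 2 + 2V$.
\hspace*{\fill} $\qed$(Claim \ref{lower})

\bigskip

\noindent
\textbf{Case 2. Invariants of the same sign.}
Suppose that $\ve \ge 0$ and $m \ge 5$. Join $v_0$ to $o$ by $\ve$ more edges. The resulting plane graph and its dual are the Tait graphs of a reduced alternating Montesinos diagram whose double branched cover is $\pm Y$. Both graphs are $2$-connected and series--parallel. The legs give $m$ two-terminal subnetworks, which are joined in parallel in the first graph and in series in the second.

The join of three of these subnetworks will be called a \textit{triple}, and so will the corresponding tangle. The double branched cover of a triple is a Seifert fiber space over the disk with three exceptional fibers. We will establish the following property.
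\begin{enumerate}
\item[(d)] Some diagram of the trivial knot contains a triple.
\end{enumerate}

\medskip

\noindent
\textit{Proof of Theorem} \ref{main}(2).
By (d), a Seifert fiber space over the disk with three exceptional fibers embeds in $S^3$. But a Seifert fibered submanifold of $S^3$ bounded by one torus is a solid torus or a torus knot exterior \cite{BM}. This is a contradiction, so $m \le 4$.
\hspace*{\fill} $\qed$(Theorem \ref{main}(2))

\medskip

For a connected graph $G$, let $\Lambda(G)$ be the lattice of integer functions on the vertices modulo constants, with $x \cdot x = \sum \delta(x)^2$. A sequence of integers $1 = \sigma_0 \le \sigma_1 \le \dots \le \sigma_N$ is a \textit{changemaker} if $\sigma_j \le 1 + \sigma_0 + \dots + \sigma_{j-1}$ for all $j$. In that case $\sigma_j - 1$ is the sum of a subset of the earlier terms. We use two theorems.

The first is Greene's \cite[Theorem 3.3]{G3}, applied to the sharp $4$-manifolds of \cite{OS2}. For one of our two Tait graphs $G$ there is an isomorphism
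\[
\Lambda(G) \cong \sigma^{\perp} \subset \Z^{N+1},
\]
where $\sigma = \sum \sigma_i \ee_i$ is a changemaker of norm $n$. No entry of $\sigma$ is zero, because $G$ has no bridge. We identify the two lattices and put $s(x) = x \cdot \ee_0$.

The second is McCoy's \cite[Theorem 3]{Mc}. Let $\tau \in \Z^q$ be a changemaker, and let $\mathbf{f}, \mathbf{f}'$ be two further orthonormal basis vectors. Put
\[
M(\tau) = \langle \mathbf{f} - \mathbf{f}',\ \mathbf{f} + \tau \rangle^{\perp} \subset \Z^{q+2}.
\]
Suppose that a Tait graph $G^+$ of a reduced alternating knot diagram has $\Lambda(G^+) \cong M(\tau)$. Then an edge joining two vertices whose indicator functions have $\mathbf{f}$-coordinates $1$ and $-1$ is an unknotting crossing.

\begin{CL}
\label{two edges}
As a function on $\Lambda(G)$, $s$ is an oriented edge or the sum of two distinct oriented edges.
\end{CL}

\noindent
\textit{Proof.}
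Let $\phi = \ee_0 - \sigma/n \in \Lambda(G) \otimes \R$. Then $s(x) = \phi \cdot x$ and $0 < \phi \cdot \phi < 1$. Orient the edges so that $\delta(\phi) \ge 0$, and put $L = \sum \delta(\phi)$.

We first show that $L < 3$. Let $c = \sum c_i \ee_i \in \sigma^{\perp} \otimes \R$ represent the functional $\sum \delta$. Then $c_0 = c \cdot \phi = L$, and $c \cdot x \le x \cdot x$ for all $x \in \Lambda(G)$. Suppose that $c_0 \ge 3$, and that $c_i \ge 1$ for all $i<j$. There is a vector
\[
x = h\ee_0 + \sum_{i \in A} \ee_i - \ee_j \in \sigma^{\perp}
\]
with $h \in \{1,2\}$ and $A \subset \{1, \dots, j-1\}$. For this vector, $3h + |A| - c_j \le h^2 + |A| + 1$, so $c_j \ge 1$. By induction all $c_j$ are positive, which contradicts $c \cdot \sigma = 0$.

The numbers $\delta(\phi)$ form an acyclic flow whose net outflow at $v$ is the integer $s(\one_v)$. Decompose it into weighted paths which run from vertices of positive outflow to vertices of negative outflow. The total weight of the paths is the sum $S$ of the positive outflows, and their weighted total length is $L < 3$. So $S$ is $1$ or $2$.

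If $S = 1$, some path has length at most two, and $s$ is the sum of its edges.

If $S = 2$, write $s(x) = x(p) + x(p') - x(q) - x(q')$, where possibly $p = p'$ or $q = q'$. The paths of length one have total weight greater than $1$, since otherwise $L \ge 3$. Hence they cannot all meet a single vertex of outflow $\pm 1$. It follows that, after possibly exchanging $q$ and $q'$, there are edges $\delta_1$ from $p$ to $q$ and $\delta_2$ from $p'$ to $q'$. Thus $s = \delta_1 + \delta_2$. If $\delta_1 = \delta_2$, then $2\delta_1(\phi) = \phi \cdot \phi < 1$. So another edge joins $p$ to $q$, and we take it as $\delta_2$.
\hspace*{\fill} $\qed$(Claim \ref{two edges})

\medskip

At least three legs avoid the edges of Claim \ref{two edges}. Permuting the legs does not change the lattice, so we may assume that three such legs form a triple.

\begin{CL}
\label{adjacent}
Keeping the lattice, the functional $s$ and the triple, we can replace $G$ by a plane graph in which, up to sign, $s$ has one of the following forms.
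\begin{enumerate}
\item[(i)] $s(x) = x(p) - x(q)$, where $p$ and $q$ lie on a face outside the triple.
\item[(ii)] $s(x) = x(p) + x(q) - 2x(z)$, where $zp$ and $zq$ are edges outside the triple which are consecutive around $z$.
\end{enumerate}
\end{CL}

\noindent
\textit{Proof.}
If $s$ is one edge, then (i) holds. Let $s = \delta_1 + \delta_2$, and for the moment replace the triple by a single edge. Removing $\delta_1$ leaves a two-terminal series--parallel network between the ends of $\delta_1$ \cite{Du}. So there are networks
\[
\delta_2 = G_0 \subset G_1 \subset \dots \subset G_l = G - \delta_1,
\]
where $G_i$ is obtained by joining some network to $G_{i-1}$ in series or in parallel.

Draw each network with one terminal at the top and one at the bottom. At each step put the new network above $G_{i-1}$ for a series join, and to its right for a parallel join. Finally draw $\delta_1$ on the left and restore the triple. Changing the order of a join preserves the oriented cycles. Hence it preserves the lattice, viewed as the orthogonal complement of the cycles in the space spanned by the edges.

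In the new graph $\delta_1$ and $\delta_2$ are consecutive around the bottom terminal $z$. According to their orientations we get (i) or (ii).
\hspace*{\fill} $\qed$(Claim \ref{adjacent})

\begin{CL}
\label{unknot}
Property {\rm (d)} holds.
\end{CL}

\noindent
\textit{Proof.}
Composing the isomorphism with $-1$ if necessary, assume that $s$ is exactly as in (i) or (ii).

Consider (i). We first check that $\tau = (\sigma_1, \dots, \sigma_N)$ is a changemaker. If it is not, then $\sigma_j = 2 + \sigma_1 + \dots + \sigma_{j-1}$ for some $j \ge 1$, and
\[
x = 2\ee_0 + \ee_1 + \dots + \ee_{j-1} - \ee_j \in \Lambda(G).
\]
Let $y$ be the indicator function of $\{v : x(v) \ge x(p)\}$, and let $y' = x - y$. Then $s(y) = s(y') = 1$. Also $y \cdot y' \ge 0$, because $\delta(y)\delta(y') \ge 0$ for each edge. In coordinates,
\[
y \cdot y' = 1 + \sum_{i=1}^{j} y_i(x_i - y_i) - \sum_{i>j} y_i^2 .
\]
Each term of the first sum is even and nonpositive. Hence $y_i \in \{0, x_i\}$ for $1 \le i \le j$, and $\sum_{i>j} y_i^2 \le 1$. One of $y, y'$ has $j$th coordinate zero. Its pairing with $\sigma$ is a number in $[1, \sigma_j - 1]$, plus either $0$ or $\pm\sigma_i$ for some $i>j$. This pairing is not zero, a contradiction.

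Now let $G^+$ be $G$ with a new edge $pq$ drawn in the given face. Its quadratic form is $x \cdot x + s(x)^2$. Replacing $\ee_0$ by $\mathbf{f} + \mathbf{f}'$ therefore gives an isomorphism $\Lambda(G^+) \cong M(\tau)$. Under it $\one_p$ and $\one_q$ have $\mathbf{f}$-coordinates $1$ and $-1$.

Consider (ii). Form $G^+$ by splitting $z$ into two vertices $z', z''$ joined by a new edge, where $z'$ keeps only the two given edges. Then $\Lambda(G^+)$ is generated by $\Lambda(G)$ and $u = \one_{z'}$, with $u \cdot u = 3$ and $u \cdot x = -s(x)$ for $x \in \Lambda(G)$. Sending $u$ to $\mathbf{f} + \mathbf{f}' - \ee_0$ gives an isomorphism $\Lambda(G^+) \cong M(\tau)$, this time with $\tau = \sigma$. Under it $\one_{z'}$ and $\one_{z''}$ have $\mathbf{f}$-coordinates $1$ and $-1$.

In both cases $G^+$ is a plane graph without loops which contains the triple. The lattice $M(\tau)$ has no vector of norm one, and its determinant $2\,\tau \cdot \tau + 1$ is odd. So $G^+$ is a Tait graph of a reduced alternating knot diagram. By McCoy's theorem, changing the new crossing produces a diagram of the trivial knot. This diagram still contains the triple.
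\hspace*{\fill} $\qed$(Claim \ref{unknot})

\bigskip

\noindent
\textbf{Case 3. Surgeries with a seiferter.}
Here we need one fact about groups. Howie \cite{H} proved that a free product of three nontrivial cyclic groups is never the normal closure of one element. We deduce the following.

\begin{CL}
\label{group}
Let $F = \Z_{p_1} * \Z_{p_2} * \Z_{p_3} * \Z_{p_4}$, where the $p_i$ are primes, and let $w \in F$. Then $F/\langle\!\langle w \rangle\!\rangle$ is infinite.
\end{CL}

\noindent
\textit{Proof of Theorem} \ref{main}(3).
Let $J$ be a seiferter, and suppose that $m \ge 5$. The exterior of $J$ in $Y$ is Seifert fibered over the disk with at least four exceptional fibers. So its fundamental group maps onto a group $F$ as in Claim \ref{group}. Let $w \in F$ be the image of the core of the surgery solid torus.

Killing this core in $\pi_1(Y - J)$ amounts to killing the whole peripheral subgroup of $K$ in $\pi_1(S^3 - K - J)$. The result is a quotient of $\pi_1(S^3 - J) \cong \Z$. Thus $F/\langle\!\langle w \rangle\!\rangle$ is cyclic and generated by torsion elements, and so it is finite. This contradicts Claim \ref{group}.
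\hspace*{\fill} $\qed$(Theorem \ref{main}(3))

\medskip

\noindent
\textit{Proof of Claim} \ref{group}.
Suppose that $F_0 = \langle\!\langle w \rangle\!\rangle$ has finite index $l$. Then $F_0$ is the normal closure in itself of $l$ conjugates of $w$. Hence $\dim H_1(F_0; \Z_p) \le l$ for every prime $p$.

Let $D$ be the set of $i$ for which the $i$th factor lies in $F_0$. By Howie's theorem $|D| \le 2$. By the Kurosh subgroup theorem, $F_0$ is the free product of $l$ copies of $\Z_{p_i}$ for each $i \in D$ and a free group. Comparing Euler characteristics shows that the free group has rank
\[
\rho = 1 + l\Bigl(\sum_{i \notin D}\bigl(1 - \tfrac{1}{p_i}\bigr) - 1\Bigr).
\]
If $D$ is empty, then $\rho > l$. If $i \in D$, then $\rho \ge 1$, and $\dim H_1(F_0; \Z_{p_i}) \ge \rho + l > l$. Both are contradictions.
\hspace*{\fill} $\qed$(Claim \ref{group})

\section{Remarks and questions}

The following example shows that four is attained in parts (2) and (3) of Theorem \ref{main}. By \cite[Section 9]{MM3}, the trefoil knot lies in an unknotted solid torus, with winding number $5$, so that $6$-surgery turns the solid torus into a Seifert fiber space over the disk with exceptional fibers of indices $2$ and $3$. The fibers on the boundary are longitudes of the solid torus.

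Embed the solid torus as a neighborhood of a trefoil knot, sending this longitude to the cabling slope $6$. The image of the original knot has a Seifert fibered surgery of slope $6 + 6 \cdot 25 = 156$ over $S^2(2,3,2,3)$. Here $e = 156/36 > 4$, so the invariants have the same sign. An exceptional fiber in the exterior of the companion is a seiferter.

For L-spaces, parts (1) and (2) leave only the case $\ve = -1$ with $5 \le m \le 9$. The loss comes from Claim \ref{short}, which prescribes the orientation of three spines and lowers the value at the central vertex by two.

\begin{Q}
Does a Seifert fibered L-space obtained by surgery on a knot in $S^3$ always have at most four exceptional fibers?
\end{Q}

Our arguments do not distinguish hyperbolic knots, for which the expected bound is three. Nor do they apply to a surgery which has a taut foliation and no seiferter. For such surgeries one may turn to the base orbifold, whose group must be the normal closure of one element; compare \cite{HH}. A negative answer to the following would prove Conjecture \ref{four} in full.

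\begin{Q}
Can the orbifold fundamental group of a sphere with five cone points be the normal closure of one element?
\end{Q}

\bigskip

\end{document}
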